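\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{question}[equation]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\ml}{\mathrm{ml}}

\title{The non-projective part of Lie powers and Lie modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lie(n)$ be the Lie module for the symmetric group $S_n$ in
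characteristic $p$. Adapting the growth rate that Benson and Symonds attach to
tensor powers, we show that the non-projective part of $\Lie(n)$ is an
exponentially small proportion of the whole. This proves a conjecture of
Bryant, Lim and Tan, whose open case was that of $n$ a power of $p$. We also
parametrise the non-projective indecomposable summands of $\Lie(n)$, and
determine their vertices and sources.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Lie module $\Lie(n)$, the multilinear part of the free
Lie algebra on $n$ generators (throughout, $k$ is an algebraically closed field
of characteristic $p>0$, and modules for finite groups are finite dimensional
over $k$). It is a $kS_n$-module of dimension $(n-1)!$, and it is projective
exactly when $p\nmid n$. By the work of Selick and Wu \cite{SW}, its largest
projective summand governs the natural decompositions of loop suspensions. We
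ask how much is left when this summand is removed.

For the tensor powers of a module $M$ for a finite group $G$, the analogous
question was studied by Benson and Symonds \cite{BS}. They write $\core_G(M)$
for what remains of $M$ after its projective summands are deleted, and set
\[ \gamma_G(M)=\limsup_{n\to\infty}\sqrt[n]{\dim\core_G(M^{\otimes n})}. \]
They view $1/\gamma_G(M)$ as a radius of convergence. By submultiplicativity, a
saving in a single degree becomes an exponential saving in all large degrees,
so that $\gamma_G(M)<\dim M$ when $M$ is faithful on a Sylow $p$-subgroup and
non-zero. We apply this method to the free Lie algebra
$L(V)=\bigoplus_n L^n(V)$ inside the tensor algebra
$T(V)=\bigoplus_n T^n(V)$.

\begin{defn}\label{def:core}
A homogeneous polynomial functor of degree $n$ is \emph{tensorial} if it is a
direct summand of a finite sum of copies of $T^n$. The \emph{core} of a
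homogeneous polynomial functor $F$, written $\core(F)$, is a complement to a
maximal tensorial direct summand. For a finite dimensional vector space $V$ we
set
\[ \gamma_L(V)=\limsup_{n\to\infty}\sqrt[n]{\dim\core(L^n)(V)}. \]
\end{defn}

Tensorial functors correspond to projective $kS_n$-modules. For an example of
the sizes involved, take $p=2$. The module $\Lie(4)$ is its own core, while
$\Lie(8)$ has dimension $5040$ and its core has dimension $816$. For $p=3$, the
module $\Lie(9)$ has dimension $40320$ and its core has dimension $1683$
\cite{BDEM}.

Following work of Erdmann and Tan \cite{ET}, Bryant, Lim and Tan \cite{BLT}
proved that
\begin{equation}\label{eq:conj}
\frac{\dim\core_{S_n}\Lie(n)}{\dim\Lie(n)}\longrightarrow 0
\end{equation}
as $n$ tends to infinity through the integers that are not powers of $p$. They
conjectured that this restriction on $n$ is unnecessary; see also \cite{BDEM}.
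Their proof rests on the decomposition theorem of Bryant and Schocker
\cite{BSch}, which gives no information when $n$ is a power of $p$.

The same case obstructs the description of the individual summands. Erdmann and
Schocker \cite{ES} described the non-projective summands of $\Lie(pm)$ for
$p\nmid m$. Bryant, Danz, Erdmann and M\"uller \cite{BDEM} reduced the
determination of vertices and sources to the case $n=p^d$. For $n=8$ and $n=9$
they found the core to be indecomposable, with elementary abelian vertex and
endo-permutation source, and they raised the problem for general prime powers.

Our results settle both problems. We put $\theta=\sqrt{20/21}$. For $p^j\mid n$
we write $E_j\le S_n$ for an elementary abelian subgroup of order $p^j$ acting
freely on $\{1,\dots,n\}$; it is unique up to conjugacy. For $D<E_j$ we write
$\Omega_{E_j/D}$ for the kernel of the augmentation $k[E_j/D]\to k$.

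\begin{theorem}\label{th:omni}
The following hold for every prime $p$ and every $n\ge1$.
\begin{enumerate}
\item We have $\dim\core(L^n)(V)\le(1+\log n)\,\theta^n(\dim V)^n$. In
particular, $\gamma_L(V)\le\theta\dim V$.
\item We have $\dim\core_{S_n}\Lie(n)\le(1+\log n)\,\theta^n\,n!$. In
particular, \eqref{eq:conj} holds with no restriction on $n$.
\item If $M$ is a module for a finite group $G$, then
\[ \limsup_{n\to\infty}\sqrt[n]{\dim\core_G L^n(M)}
\le\max\{\gamma_G(M),\theta\dim M\}. \]
\item Every indecomposable summand of $\Lie(n)$ has some $E_j$ as a vertex.
\item The isomorphism classes of indecomposable summands of $\Lie(n)$ with
vertex $E_j$ are in multiplicity preserving bijection with those of the
indecomposable projective summands of $\Lie(n/p^j)$.
\item The summands with vertex $E_j$ all have the same source. It is an
endo-permutation module, and its class in the Dade group of $E_j$ is
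\[ \sum_{l=1}^{j}\ (1-p)(1-p^2)\cdots(1-p^{l-1})
\sum_{|E_j:D|=p^l}[\Omega_{E_j/D}]. \]
\item For $d\ge1$, the core of $\Lie(p^d)$ is indecomposable if and only if
$d=1$ or $p^d\in\{4,8,9\}$.
\end{enumerate}
\end{theorem}

Part (i) is Theorem~\ref{th:main}, parts (ii) and (iii) are
Corollaries~\ref{co:Lie} and~\ref{co:G}, parts (iv) and (v) are
Theorem~\ref{th:vertex}, part (vi) is Theorem~\ref{th:source}, and part (vii)
is Corollary~\ref{co:indec}. The exponential rate in (i) and (ii) improves on
\cite{BLT} also when $n$ is not a power of $p$. We have not optimised $\theta$,
and we do not determine the exact value of $\gamma_L(V)$.

Projective $kG$-modules form a tensor ideal, but there is no comparable ideal
in the free Lie algebra: a Lie power of a tensorial functor need not be
tensorial. We use instead a free Lie \emph{subalgebra} with tensorial
generators. A computation of a radius of convergence shows that its codimension
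is exponentially small. We then eliminate its generators one indecomposable
summand at a time, and submultiplicativity bounds the loss at each step.
Sections~\ref{se:core}--\ref{se:elim} carry this out.
Sections~\ref{se:fixed} and~\ref{se:vertex} treat the individual summands,
using the action of $p$-subgroups on the partition lattice.

\section{The Core of a Polynomial Functor}\label{se:core}

We recall some standard facts; see \cite{FS}. The homogeneous polynomial
functors of degree $n$ on finite dimensional vector spaces form an abelian
category in which the Krull--Schmidt Theorem holds. So the core is well defined
up to isomorphism. The functor $T^n$ is projective and injective, and
$\End(T^n)=kS_n$.

The \emph{multilinear part} $F_\ml=\Hom(T^n,F)$ is the weight space of $F(k^n)$
of weight $(1,\dots,1)$. It is a $kS_n$-module, and $(L^n)_\ml=\Lie(n)$. If $F$
is tensorial and non-zero, then $F_\ml$ is projective and non-zero. Counting
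weights gives
\begin{equation}\label{eq:limit}
\lim_{r\to\infty}\frac{\dim F(k^r)}{r^n}=\frac{\dim F_\ml}{n!}.
\end{equation}

A \emph{graded functor} is a sum $F=\bigoplus_{i\ge1}F^i$ with $F^i$
homogeneous of degree $i$. It is called tensorial if every $F^i$ is. Tensor
products and composites of tensorial functors are tensorial, because
$T^a\otimes T^b\cong T^{a+b}$ and $T^a\circ T^b\cong T^{ab}$. We grade the
functors $L\circ F$ and $T\circ F$ by their degree in $V$.

\begin{lemma}\label{le:split}
Suppose that a homogeneous polynomial functor $F$ has a finite filtration. Then
$\dim\core(F)(V)$ is at most the sum of the dimensions at $V$ of those factors
that are not tensorial.
\end{lemma}
\begin{proof}
A tensorial factor $P$ is projective, so it lifts to a subfunctor of $F$. It is
injective, so this subfunctor is a direct summand. The quotient $F/P$ has the
same core as $F$, and is filtered by the remaining factors. Now use induction
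on the length of the filtration.
\end{proof}

The next lemma is the weighted form of the Dynkin--Specht--Wever Theorem.

\begin{lemma}\label{le:DSW}
If $F$ is a tensorial graded functor and $p\nmid n$, then $(L\circ F)^n$ is
tensorial. In particular, $L^n$ is a direct summand of $T^n$.
\end{lemma}
\begin{proof}
For homogeneous $x_1,\dots,x_j\in F(V)$, define
\[ \omega(x_1\cdots x_j)=\deg(x_1)\,[\dots[[x_1,x_2],x_3],\dots,x_j]. \]
Let $a\in T(F(V))$ have positive degree. The equation
$\omega(ab)=[\omega(a),b]$ holds for $b\in F(V)$, and hence, by the Jacobi
identity, for all Lie elements $b$. So for Lie elements $a$ and $b$ we have
$\omega([a,b])=[\omega(a),b]+[a,\omega(b)]$. It follows by induction that
$\omega$ is multiplication by $n$ on $(L\circ F)^n$. Thus $\omega/n$ is a
natural retraction of the tensorial functor $(T\circ F)^n$ onto $(L\circ F)^n$.
\end{proof}

\section{A Free Subalgebra}\label{se:free}

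\begin{defn}
Let $H(V)$ be the Lie subalgebra of $L(V)$ generated by the $L^i(V)$ with
$i\ge2$ and $p\nmid i$. We write $R^j=L^j/H^j$.
\end{defn}

Thus $R^1$ is the identity functor, and $R^j=0$ if $j\ge2$ and $p\nmid j$.

Subalgebras of this kind were studied by Li, Lei and Wu \cite{LLW}, and the
next proposition is close to their results and to those of \cite{BSch}. We use
the graded form of the Shirshov--Witt Theorem: a graded subalgebra of $L(V)$ is
free on any graded complement to its derived algebra (see Chapter~2 of
\cite{Reu}).

\begin{prop}\label{pr:free}
There is a tensorial graded subfunctor $B\subseteq H$ such that the natural map
$L\circ B\to H$ is an isomorphism. We have $B^i\ne0$ if and only if $i\ge2$ and
$p\nmid i$.
\end{prop}
\begin{proof}
We construct tensorial complements $B^n$ to $[H,H]^n$ in $H^n$ by induction on
$n$. If $n=1$ or $p\mid n$, then $H^n=[H,H]^n$, and we take $B^n=0$.

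Otherwise $H^n=L^n$. By the Shirshov--Witt Theorem, $[H,H]^n$ is isomorphic to
the degree $n$ part of $L\circ\bigoplus_{i<n}B^i$. By Lemma~\ref{le:DSW} it is
tensorial, and hence injective. So it has a complement $B^n$ in $L^n$, and
$B^n$ is tensorial because $L^n$ is. Since $[H,H]$ lies in the second derived
algebra of $L$, and the free metabelian Lie algebra on two generators is
non-zero in every degree, we have $B^n\ne0$.

A final application of the Shirshov--Witt Theorem gives $L\circ B\cong H$.
\end{proof}

\begin{cor}\label{co:ab}
If $a$ and $b$ are distinct integers greater than one, both prime to $p$, then
$\Lie(a+b)$ has a non-zero projective summand.
\end{cor}
\begin{proof}
The functor $H^{a+b}$ contains $[B^a,B^b]\cong B^a\otimes B^b$. This is
tensorial and non-zero, so it is a summand of $L^{a+b}$. Now take multilinear
parts.
\end{proof}

\section{Radius of Convergence}\label{se:radius}

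The generators of $H$ occur only in degrees prime to $p$, while the functors
$R^j$ with $j\ge2$ occur only in degrees divisible by $p$. This is enough to
determine all their dimensions.

\begin{prop}\label{pr:series}
Let $W$ be a vector space of dimension $w\ge2$. Set $r_j=\dim R^j(W)$ and
$\mu_i=(i-1)\binom{w+i-2}{i}$. Then
\[ \prod_{j\ge2}(1-t^j)^{-r_j}=\frac1{1-h(t)},
\qquad\text{where}\quad h(t)=\sum_{i\ge2,\ p\mid i}\mu_it^i. \]
\end{prop}
\begin{proof}
Write $A(t)$ for the product, and put $b(t)=\sum_i\dim B^i(W)t^i$. The
enveloping algebras of $L(W)$ and $H(W)$ are $T(W)$ and $T(B(W))$. By the
Poincar\'e--Birkhoff--Witt Theorem,
\[ \frac1{1-wt}=(1-t)^{-w}\cdot A(t)\cdot\frac1{1-b(t)}. \]
The binomial theorem gives
\begin{equation}\label{eq:mu}
(1-wt)(1-t)^{-w}=1-\sum_{i\ge2}\mu_it^i,
\end{equation}
and so
\[ 1-b(t)=\Bigl(1-\sum_{i\ge2}\mu_it^i\Bigr)A(t). \]
Now $A(t)$ is a power series in $t^p$, and no exponent occurring in $b(t)$ is
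divisible by $p$. Keeping only the terms whose exponent is divisible by $p$, we
obtain $1=(1-h(t))A(t)$.
\end{proof}

\begin{theorem}\label{th:R}
For every finite dimensional vector space $W$ and every $j\ge2$, we have
\[ \dim R^j(W)\le\bigl(\tfrac{20}{21}\dim W\bigr)^j. \]
\end{theorem}
\begin{proof}
If $w=\dim W\le1$ then $L^j(W)=0$, so assume that $w\ge2$. Put $s=21/20$ and
$\tau=s/w<1$. The function $(1-s/w)^{-w}$ decreases with $w$, as one sees by
expanding its logarithm. So by \eqref{eq:mu},
\[ \sum_{i\ge2}\mu_i\tau^i=1+(s-1)(1-s/w)^{-w}
\le1+\frac1{20}\Bigl(\frac{40}{19}\Bigr)^2<\frac54. \]
On the other hand,
\[ \mu_2\tau^2\ge\frac{w-1}{2w}\ge\frac14,\qquad
\mu_3\tau^3\ge\frac{w^2-1}{3w^2}\ge\frac14. \]
At least one of these two terms is absent from $h(\tau)$, and therefore
$h(\tau)<1$.

Write $1/(1-h(t))=\sum_ja_jt^j$. Then $a_0=1$, and
$a_j=\sum_{p\mid i}\mu_ia_{j-i}$ for $j\ge1$. By induction, $a_j\tau^j\le1$ for
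all $j$. Proposition~\ref{pr:series} shows that $r_j\le a_j$, and so
$r_j\le\tau^{-j}$.
\end{proof}

\section{Submultiplicative Sequences}\label{se:submult}

Theorem~\ref{th:R} does not yet bound the core of $L^n$, because $H^n$ is
usually not tensorial. To deal with $H^n$, we need to know that an
indecomposable summand of a tensor power is exponentially smaller than the
tensor power itself. The argument is modelled on Sections~4 and~6 of \cite{BS}.

\begin{defn}
Fix $V$ of dimension $r\ge2$. Let $\delta_m$ be the largest value of
$\dim P(V)/r^m$, as $P$ runs over the indecomposable tensorial functors of
degree $m$.
\end{defn}

\begin{lemma}\label{le:delta}
We have $\delta_m\le1$ and $\delta_{a+b}\le\delta_a\delta_b$. For $m\ge3$ we
have $\delta_m\le(3/4)^{m/5}$.
\end{lemma}
\begin{proof}
An indecomposable tensorial functor $P$ of degree $m$ is a summand of $T^m$, so
$\delta_m\le1$. Suppose that $m=a+b$, and decompose both factors of
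$T^m=T^a\otimes T^b$ into indecomposables. By the Krull--Schmidt Theorem, $P$
is a summand of some $P'\otimes P''$ with $P'$ and $P''$ indecomposable
tensorial of degrees $a$ and $b$. So $\delta_{a+b}\le\delta_a\delta_b$.

If $p\ne3$ then $T^3$ has the summand $L^3$, of dimension $(r^3-r)/3$ at $V$.
If $p=3$ then it has the summand $\Lambda^2\otimes T^1$, of dimension
$(r^3-r^2)/2$. In both cases the summand and its complement each have dimension
at most $3r^3/4$. So $\delta_3\le3/4$. Hence
$\delta_m\le(3/4)^{\lfloor m/3\rfloor}$, and $\lfloor m/3\rfloor\ge m/5$ for
$m\ge3$.
\end{proof}

\section{Elimination}\label{se:elim}

Lazard's Elimination Theorem (see Chapter~0 of \cite{Reu}) states that the
ideal of $L(U\oplus Y)$ generated by $Y$ is the free Lie algebra on the span of
the left normed brackets $[y,u_1,\dots,u_i]$, $i\ge0$, and that this span is
isomorphic to $Y\otimes T(U)$. It gives a decomposition
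\begin{equation}\label{eq:Lazard}
L(U\oplus Y)\cong L(U)\oplus L(Y\otimes T(U)),
\end{equation}
natural in $U$ and $Y$.

\begin{prop}\label{pr:filt}
Let $F$ be a tensorial graded functor, and let $n\ge1$. There is a finite
family of indecomposable tensorial functors $P_\beta$, of degrees $m_\beta$,
with the following property. For each $i\le n$, the functor $(L\circ F)^i$ has
a filtration whose factors are the $R^j\circ P_\beta$, one for each pair
$(j,\beta)$ with $jm_\beta=i$.
\end{prop}
\begin{proof}
If $F^i=0$ for all $i\le n$, take the empty family. Otherwise let $m$ be least
with $F^m\ne0$. We use descending induction on $m$, and for fixed $m$,
induction on the number of indecomposable summands of $F^m$.

Write $F=P\oplus Y$ with $P$ indecomposable of degree $m$. By
\eqref{eq:Lazard},
\[ L\circ F\cong(L\circ P)\oplus(L\circ F'),\qquad F'=Y\otimes(T\circ P). \]
By Proposition~\ref{pr:free}, there is an exact sequence
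\[ 0\to L\circ F''\to L\circ P\to\bigoplus_{j\ge1}R^j\circ P\to0,
\qquad F''=B\circ P. \]
Both $F'$ and $F''$ are tensorial. The functor $F'$ is zero in degrees less
than $m$, and in degree $m$ it has one summand fewer than $F$. The functor
$F''$ is zero in degrees less than $2m$. So the inductive hypothesis applies to
both. The required family consists of $P$ together with the families for $F'$
and $F''$.
\end{proof}

\begin{theorem}\label{th:main}
For all $n$ and $V$, we have
\[ \dim\core(L^n)(V)\le(1+\log n)\,\theta^n(\dim V)^n. \]
\end{theorem}
\begin{proof}
If $r=\dim V\le1$ then the left hand side is zero, so assume that $r\ge2$.
Apply Proposition~\ref{pr:filt} with $F$ the identity functor.

For $m\le n$, the functors $P_\beta=R^1\circ P_\beta$ with $m_\beta=m$ are
among the factors of a filtration of $L^m$. Since $m\dim L^m(V)$ is the number
of primitive words of length $m$ in $r$ letters, we obtain
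\[ \sum_{m_\beta=m}\dim P_\beta(V)\le\dim L^m(V)\le r^m/m. \]
Each term of the sum is at most $\delta_mr^m$. So for $jm=n$ we have
\[ \sum_{m_\beta=m}(\dim P_\beta(V))^j\le\delta_m^{\,j-1}r^n/m. \]
In the filtration of $L^n$, the factors with $j=1$ are tensorial. Applying
Lemma~\ref{le:split}, and then Theorem~\ref{th:R} with $W=P_\beta(V)$, gives
\begin{equation}\label{eq:sum}
\dim\core(L^n)(V)\le r^n\sum_{jm=n,\ j\ge2}
\frac1m\Bigl(\frac{20}{21}\Bigr)^j\delta_m^{\,j-1}.
\end{equation}
If $m\le2$, then $j\ge n/2$ and $(20/21)^j\le\theta^n$. If $m\ge3$, then
Lemma~\ref{le:delta} and the inequality $j-1\ge j/2$ give
\[ \delta_m^{\,j-1}\le(3/4)^{n/10}\le\theta^n, \]
because $3/4<(20/21)^5$. Finally, $\sum_{m\mid n}1/m\le1+\log n$.
\end{proof}

\begin{cor}\label{co:Lie}
We have $\dim\core_{S_n}\Lie(n)\le(1+\log n)\,\theta^n\,n!$.
\end{cor}
\begin{proof}
The module $\Lie(n)$ is the direct sum of $\core(L^n)_\ml$ and a projective
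module. Divide the inequality of Theorem~\ref{th:main} by $(\dim V)^n$, let
$\dim V$ tend to infinity, and use \eqref{eq:limit}.
\end{proof}

\begin{cor}\label{co:G}
If $M$ is a $kG$-module then
\[ \limsup_{n\to\infty}\sqrt[n]{\dim\core_GL^n(M)}
\le\max\{\gamma_G(M),\theta\dim M\}. \]
\end{cor}
\begin{proof}
A tensorial summand of $L^n$ is an injective subfunctor of $T^n$, and so it is
a summand of $T^n$. Therefore
\[ \dim\core_GL^n(M)\le\dim\core_G(M^{\otimes n})+\dim\core(L^n)(M). \]
Now apply Theorem~\ref{th:main}.
\end{proof}

\section{Fixed Points on the Partition Lattice}\label{se:fixed}

We turn to the individual summands. Let $\Pi_n$ be the lattice of partitions of
$X=\{1,\dots,n\}$. For a lattice $\Lambda$, write $\bar\Lambda$ for the poset
obtained by deleting the least element $\hat0$ and the greatest element
$\hat1$. Homology is reduced and has coefficients in $k$, so the empty poset
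has homology $k$ in degree $-1$.

For $n\ge2$, the homology of $\bar\Pi_n$ is concentrated in degree $n-3$. We
denote it by $W_n$, and we set $W_1=k$. Then
\begin{equation}\label{eq:W}
\Lie(n)\cong W_n^*\otimes\mathsf{sgn};
\end{equation}
this is the reduction of an isomorphism over the integers \cite{Rob,Wa}.

We use the complementation formula of Bj\"orner and Walker \cite{BW}. Let
$\Lambda$ be a finite lattice and let $z\in\bar\Lambda$. Then the poset
obtained from $\bar\Lambda$ by removing the complements of $z$ is contractible.
If these complements $y$ form an antichain, collapsing that subposet gives
\begin{equation}\label{eq:BW}
\tilde H_i(\bar\Lambda)\cong\bigoplus_y\bigoplus_{a+b=i-2}
\tilde H_a(\hat0,y)\otimes\tilde H_b(y,\hat1).
\end{equation}
Being induced by a quotient map, this isomorphism commutes with the
automorphisms of $\Lambda$ that fix $z$.

The two results of this section are due to Arone, Dwyer and Lesh \cite{ADL} and
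to Arone and Brantner \cite{AB}, respectively. We include proofs of the forms
that we need.

\begin{lemma}\label{le:acyclic}
Let $n\ge2$, and let $Q\le S_n$ be a $p$-subgroup. If $\bar\Pi_n^Q$ has
non-zero homology, then $Q$ is conjugate to some $E_j$.
\end{lemma}
\begin{proof}
We use induction on $n$. The statement is clear if $Q=1$ or $n\le p$. Otherwise
choose a central subgroup $Z\le Q$ of order $p$, and let $z\in\bar\Pi_n^Q$ be
the partition into $Z$-orbits.

Let $y$ be a complement of $z$ in $\Pi_n^Q$. Since $y\vee z=\hat1$, the group
$Z$ is transitive on the blocks of $y$. Since $y\ne\hat1$, there are exactly
$p$ blocks. So the complements form an antichain, and $(y,\hat1)$ is empty.
Moreover $Q=Z\times Q_0$, where $Q_0$ is the stabiliser of a block $X_0$. The
group $Q_0$ acts faithfully on $X_0$, and $[\hat0,y]$ is the lattice of
$Q_0$-invariant partitions of $X_0$.

By \eqref{eq:BW}, the interval $(\hat0,y)$ has non-zero homology for some $y$.
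By induction, the corresponding $Q_0$ is elementary abelian and acts freely on
$X_0$. Hence $Q$ is elementary abelian and acts freely on $X$.
\end{proof}

Let $n=p^jm$ with $j\ge1$, and identify $X$ with $E_j\times\{1,\dots,m\}$. Then
\[ \bar N=N_{S_n}(E_j)/E_j\cong(E_j^m/E_j)\rtimes K,\qquad
K=S_m\times GL_j(\mathbb F_p). \]
By the Solomon--Tits Theorem, the poset of proper non-trivial subgroups of
$E_j$ has homology only in degree $j-2$. There it affords the Steinberg module
$\St$ of $GL_j(\mathbb F_p)$, which is simple and projective.

\begin{prop}\label{pr:U}
The homology of $\bar\Pi_n^{E_j}$ is concentrated in degree $m+j-3$, where it
is the $k\bar N$-module
\[ U_j=\Ind_K^{\bar N}(W_m\boxtimes\St). \]
\end{prop}
\begin{proof}
If $m=1$ then $\Pi_n^{E_j}$ is the subgroup lattice of $E_j$, and the result
follows. If $m\ge2$, let $z$ be the partition into $E_j$-orbits, which is fixed
by $\bar N$.

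An invariant partition is a complement of $z$ exactly when $E_j$ is transitive
on its blocks and each block meets each orbit in at most one point. So the
complements are the partitions into the translates of a transversal to the
orbits. They form an antichain, on which $E_j^m/E_j$ acts regularly.

The complement $y$ with blocks $\{g\}\times\{1,\dots,m\}$ has stabiliser $K$.
The interval $[\hat0,y]$ is $\Pi_m$, and $[y,\hat1]$ is the subgroup lattice of
$E_j$. The group $K$ acts on these through its first and second factors
respectively. Now apply \eqref{eq:BW}.
\end{proof}

\section{Vertices and Sources}\label{se:vertex}

Our reference for this section is Th\'evenaz \cite{Th}. If $Q$ is a
$p$-subgroup of a finite group $G$ and $Y$ is a $kG$-module, the \emph{Brauer
quotient} is
\[ Y(Q)=Y^Q\Big/\sum_{D<Q}\Tr_D^Q(Y^D). \]
For a permutation module, it has the $Q$-fixed basis elements as a basis. On
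$p$-permutation modules, it commutes with tensor products and duals.

The following lemma is due to Bouc \cite{Bouc}. It is the standard way to
recognise the endosplit $p$-permutation resolutions of Rickard \cite{Ri}; see
also Miller \cite{Mi}.

\begin{lemma}\label{le:Bouc}
Let $Y$ be a bounded complex of $p$-permutation $kG$-modules. Suppose that, for
every $p$-subgroup $Q$, the complex $Y(Q)$ has no homology outside degree zero.
Then $Y$ is the direct sum of a contractible complex and a $p$-permutation
module in degree zero.
\end{lemma}
\begin{proof}
Let $f$ be a map of $p$-permutation modules with $f(Q)$ surjective for all $Q$.
By induction on $|Q|$, the map $f$ is surjective on $Q$-fixed points. On
restriction to a Sylow $p$-subgroup its target is a permutation module, so $f$
splits there. Hence it splits over $G$. Dually, if all $f(Q)$ are injective
then $f$ is a split injection.

So if the highest non-zero term of $Y$ has positive degree, or the lowest has
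negative degree, we may split off a contractible summand and shorten $Y$.
\end{proof}

Let $n\ge2$, and let $C$ be the augmented chain complex of $\bar\Pi_n$. It is a
complex of permutation $kS_n$-modules, and $C(Q)$ is the augmented chain
complex of $\bar\Pi_n^Q$. By Section~\ref{se:fixed}, the homology $U_Q$ of
$C(Q)$ lies in a single degree.

\begin{prop}\label{pr:End}
The module $\End_k(W_n)$ is a $p$-permutation module. For each $p$-subgroup
$Q$, there is an isomorphism of $N_{S_n}(Q)/Q$-algebras
\[ \End_k(W_n)(Q)\cong\End_k(U_Q). \]
\end{prop}
\begin{proof}
Let $Y=C^*\otimes C$ be the endomorphism complex of $C$. Using permutation
bases, we see that $Y(Q)$ is the endomorphism complex of $C(Q)$, as a
differential graded algebra. Its homology is therefore $\End_k(U_Q)$, in degree
zero. By Lemma~\ref{le:Bouc}, $Y$ is the direct sum of a contractible complex
and the $p$-permutation module $H_0(Y)=\End_k(W_n)$.

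Let $Z_0$ be the algebra of cycles of degree zero in $Y$. There are natural
equivariant algebra homomorphisms from $Z_0(Q)$ to $H_0(Y)(Q)$ and to
$H_0(Y(Q))$. The direct sum decomposition of $Y$ shows that they are
surjective and have the same kernel.
\end{proof}

\begin{theorem}\label{th:vertex}
Every indecomposable summand of $\Lie(n)$ has some $E_j$ as a vertex. The
isomorphism classes of summands with vertex $E_j$ correspond bijectively,
preserving multiplicities, to those of the indecomposable projective summands
of $\Lie(n/p^j)$.
\end{theorem}
\begin{proof}
Duality and tensoring with $\mathsf{sgn}$ preserve vertices. So by
\eqref{eq:W} we may work with the modules $W_n$, and we may assume that
$n\ge2$. If a summand of $W_n$ has vertex $Q$, then $\End_k(W_n)(Q)\ne0$. By
Proposition~\ref{pr:End} and Lemma~\ref{le:acyclic}, $Q$ is conjugate to some
$E_j$.

The second statement is trivial for $j=0$, so let $j\ge1$ and $m=n/p^j$. We use
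the Puig correspondence (\S19 of \cite{Th}) in the following form. Suppose that
$W$ is a $kG$-module, and that $\End_k(W)(Q)\cong\End_k(U)$ as
$N_G(Q)/Q$-algebras for some $k[N_G(Q)/Q]$-module $U$. Then the indecomposable
summands of $W$ with vertex $Q$ correspond bijectively to the indecomposable
projective summands of $U$, up to isomorphism and preserving multiplicities.

It thus remains to find the projective summands of the module $U_j$ of
Proposition~\ref{pr:U}. The subgroup $O=E_j^m/E_j$ is a normal $p$-subgroup of
$\bar N$, so $\bar N$ and $K$ have the same simple modules. By Frobenius
reciprocity, induction from $K$ to $\bar N$ takes the projective cover of a
simple module to its projective cover.

Conversely, the $O$-coinvariants of $\Ind_K^{\bar N}Y$ are isomorphic to $Y$,
and the $O$-coinvariants of a non-zero projective $k\bar N$-module form a
non-zero projective $kK$-module. So if $Y$ has no projective summand then
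neither does $\Ind_K^{\bar N}Y$.

The projective summands of $U_j$ therefore correspond to those of
$W_m\boxtimes\St$. Since $\St$ is simple and projective, these correspond in
turn to the projective summands of $W_m$.
\end{proof}

Recall from Dade \cite{Da} that a module $W$ for a $p$-group $E$ is an
\emph{endo-permutation} module if $\End_k(W)$ is a permutation module. If $W$
has an indecomposable summand with vertex $E$, then this summand is unique up
to isomorphism, and it determines the class $[W]$ in the \emph{Dade group}.
Addition in this group is tensor product, and negation is duality. We have
$[W]=[W']$ if and only if $W^*\otimes W'$ is a permutation module with a
trivial summand.

\begin{theorem}\label{th:source}
Let $j\ge1$ and $E=E_j$, and set $c_l=\prod_{s=1}^{l-1}(1-p^s)$. Every
indecomposable summand of $\Lie(n)$ with vertex $E$ has as its source the
indecomposable endo-permutation module with class
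\[ \sum_{l=1}^jc_l\sum_{|E:D|=p^l}[\Omega_{E/D}]. \]
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:End}, the restriction of $\Lie(n)$ to $E$ is an
endo-permutation module. A source is a summand of this restriction with vertex
$E$, so it suffices to compute the class of the restriction.

Put $m=n/p^j$, and let $S\le E$ have index $p^i$. By Proposition~\ref{pr:U},
the homology of $C(S)$ is non-zero and lies in degree $e(S)=mp^i+(j-i)-3$; this
also holds for $S=1$. Thus
\[ e(S)-e(E)=m(p^i-1)-i. \]
The number of subgroups of index $p^l$ containing $S$ is the Gaussian binomial
coefficient $\binom il_p$. Counting linear maps out of $\mathbb F_p^i$
according to their kernels gives the polynomial identity
\[ x^i=\sum_{l=0}^i\binom il_p(x-1)(x-p)\cdots(x-p^{l-1}). \]
Differentiating at $x=1$, we obtain $i=\sum_{l\ge1}\binom il_pc_l$. Also,
$p^i-1=(p-1)\binom i1_p$. For $D<E$ of index $p^l$, define $b_D=m(p-1)-c_1$ if
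$l=1$, and $b_D=-c_l$ if $l\ge2$. Then
\begin{equation}\label{eq:degree}
e(S)-e(E)=\sum_{S\le D<E}b_D.
\end{equation}

Let $Z_D$ be the complex $k[E/D]\to k$ in degrees $1$ and $0$, whose homology
is $\Omega_{E/D}$. The homology of $Z_D(S)$ is non-zero, and it lies in degree
$1$ if $S\le D$ and in degree $0$ otherwise. Put
$Z=\bigotimes_{D<E}Z_D^{\otimes b_D}$, where a negative tensor power means a
power of the dual.

By \eqref{eq:degree}, every Brauer quotient of $Z^*\otimes C$ has non-zero
homology in degree $e(E)$, and none in any other degree. Applying
Lemma~\ref{le:Bouc} to a shift of this complex shows that $H_*(Z)^*\otimes W_n$
is a permutation $kE$-module with non-zero Brauer quotient at $E$. So it has a
trivial summand, and
\[ [W_n]=[H_*(Z)]=\sum_{D<E}b_D[\Omega_{E/D}]. \]
By \eqref{eq:W}, the class of $\Lie(n)$ is the negative of this. Finally, if
$|E:D|=p$ then $(p-1)[\Omega_{E/D}]=0$, since this class has order two for $p$
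odd and is zero for $p=2$.
\end{proof}

\begin{cor}\label{co:indec}
For $d\ge1$, the core of $\Lie(p^d)$ is indecomposable if and only if $d=1$ or
$p^d\in\{4,8,9\}$.
\end{cor}
\begin{proof}
Let $s(m)$ be the number of indecomposable projective summands of $\Lie(m)$,
counted with multiplicity. By Theorem~\ref{th:vertex}, the core of $\Lie(p^d)$
has
\[ s(1)+s(p)+\dots+s(p^{d-1}) \]
indecomposable summands, and $s(1)=1$.

The dimension of a projective module is divisible by the order of a Sylow
$p$-subgroup. So $s(2)=s(4)=0$ for $p=2$, and $s(3)=0$ for $p=3$. On the other
hand, apply Corollary~\ref{co:ab} to $8=3+5$, to $9=4+5$, and to $p=2+(p-2)$.
It shows that $s(8)>0$ for $p=2$, that $s(9)>0$ for $p=3$, and that $s(p)>0$
for $p\ge5$.
\end{proof}

\section{Some examples}

\begin{eg}
In Proposition~\ref{pr:series}, take logarithms, replace $t$ by $t/w$, and let
$w$ tend to infinity. By \eqref{eq:limit}, this gives
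\[ \sum_{j\ge2}\dim(R^j)_\ml\,\frac{t^j}{j!}
=-\log\Bigl(1-\sum_{i\ge2,\ p\mid i}(i-1)\frac{t^i}{i!}\Bigr). \]
For $p=2$ the right hand side is $-\log(\cosh t-t\sinh t)$. The dimensions in
degrees $2$, $4$, $6$ and $8$ are $1$, $6$, $80$ and $2352$.

In degree $8$ we have $H^8=[L^3,L^5]\cong L^3\otimes L^5$. Its multilinear part
is projective of dimension $\binom83\cdot2\cdot24=2688=5040-2352$. The largest
projective summand of $\Lie(8)$ has dimension $4224$, so our construction does
not find all of it.
\end{eg}

\begin{eg}
For $p=2$ and $n=8$, Theorem~\ref{th:source} gives the class
\[ 3[\Omega_{E_3/1}]-\sum_{|D|=2}[\Omega_{E_3/D}]. \]
For $p=3$ and $n=9$ it gives
\[ -2[\Omega_{E_2/1}]+\sum_{|D|=3}[\Omega_{E_2/D}]. \]
These are the two cases that were computed in \cite{BDEM}.

The smallest prime powers for which the core is decomposable are $16$, $25$ and
$27$. For instance, the core of $\Lie(16)$ in characteristic two has one
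summand with vertex $E_4$. All its other summands have vertex $E_1$, and there
is one of these for each indecomposable projective summand of $\Lie(8)$.
\end{eg}

By Lemma~\ref{le:delta} and Fekete's Lemma, the sequence $\sqrt[m]{\delta_m}$
converges. We have used only the bound on its limit that comes from degree
three, and any better bound improves the terms of \eqref{eq:sum} with $m$
large. This leaves the following question.

\begin{question}
What is the exact value of $\gamma_L(V)$? Does
$\sqrt[n]{\dim\core_{S_n}\Lie(n)/n!}$ tend to zero?
\end{question}

\end{document}
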